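\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FH}{\mathrm{F}^\star_{\mathrm{H}}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Xs}{\mathcal{X}}
\newcommand{\Ys}{\mathcal{Y}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\DAlg}{\mathrm{DAlg}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rinf}{\mathrm{inf}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Inf}{\mathbf{\Pi}}
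\newcommand{\Infhat}{\widehat{\mathbf{\Pi}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dRhat}{\widehat{\mathrm{dR}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cz}{{\divideontimes}}
\newcommand{\we}{\simeq}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tcof}{tcof}
\DeclareMathOperator{\triv}{triv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Crystallization: descent and isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Antieau's crystallization functor carries infinitesimal cohomology to de Rham cohomology.
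We prove that it is comonadic on complete filtered derived commutative rings over any base,
and we find the exact rate of convergence of its descent tower. We also show that its unit
has a natural inverse up to $n!$ modulo $\F^{n+1}$, and that $n!$ is optimal.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Outside of characteristic zero, a filtration on a derived commutative ring can be
multiplicative in two different senses, which Antieau~\cite{antieau} calls infinitesimal and
crystalline. This paper determines how much is lost in passing from the first to the second.
Derived commutative rings are those of Bhatt and Mathew, as developed by Raksit~\cite{raksit};
they need not be connective.

A map $k\to R$ of derived commutative rings has a universal thickening of each kind:
\begin{itemize}
\item infinitesimal cohomology $\FH\Inf_{R/k}$, with graded pieces $\LSym^i_R(\LL_{R/k}[-1])$;
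\item de Rham cohomology $\FH\dR_{R/k}$, with graded pieces $\Lambda^i\LL_{R/k}[-i]$.
\end{itemize}
The two are linked by~\cite[Thm.~1.1]{antieau}. That theorem constructs a map of monads
$\LSym^\rinf\to\LSym^\crys$ on nonnegatively filtered $k$-modules, complete or not. In the
complete case it yields the crystallization adjunction
$$\cz\colon\widehat{\F^+\DAlg}{}^\rinf_k\rightleftarrows\widehat{\F^+\DAlg}{}^\crys_k\colon U$$
and an equivalence $\cz(\FH\Infhat_{R/k})\we\FH\dRhat_{R/k}$.

The comparison provided by this theorem goes in one direction. Our main theorem reverses it in
two ways: exactly, by descent, and up to an optimal integer, by a map in the opposite direction.
Write $\Theta=U\cz$, and let $\eta\colon\id\to\Theta$ be the unit.

\begin{theorem}\label{thm:main}
Let $k$ be a derived commutative ring. Let $p$ be the smallest prime which is not invertible in
$\pi_0k$, with $p=\infty$ if there is none. Let $A\in\widehat{\F^+\DAlg}{}^\rinf_k$.
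\begin{enumerate}
\item[{\em (1)}] Crystallization is comonadic: it induces an equivalence
$$\widehat{\F^+\DAlg}{}^\rinf_k\we\mathrm{coAlg}_{\cz U}\big(\widehat{\F^+\DAlg}{}^\crys_k\big).$$
\item[{\em (2)}] For $s\geq0$, the map $A\to\Tot_s\Theta^{\bullet+1}A$ is an equivalence on
$\gr^i$ for all $i<p(s+1)$. If $p<\infty$ and $A=\FH\Infhat_{k[x_0,\ldots,x_s]/k}$, then it is
not an equivalence on $\gr^{p(s+1)}$.
\item[{\em (3)}] For $n\geq0$, there is a map of filtered $A$-modules
$$\psi_n\colon\Theta A/\F^{n+1}\longrightarrow A/\F^{n+1}$$
with homotopies $\psi_n\eta\we n!$ and $\eta\psi_n\we n!$, all natural in $A$. If the same holds
with an element $c\in\pi_0k$ in place of $n!$, then $n!$ divides $c$.
\end{enumerate}
\end{theorem}

No finiteness or connectivity condition is imposed on $k$ or on $A$. We call a coalgebra
structure for the comonad $\cz U$ a descent datum. The first two parts of the next corollary are
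converses to the identification of de Rham cohomology as a crystallization.

\begin{corollary}\label{cor:main}
Let $k$, $p$, and $A$ be as above, and let $R\in\DAlg_k$.
\begin{enumerate}
\item[{\em (a)}] One has $\cz A\we\FH\dRhat_{R/k}$ if and only if $A\we\FH\Infhat_{R/k}$.
\item[{\em (b)}] One has $\FH\Infhat_{R/k}\we\Tot\Theta^\bullet U(\FH\dRhat_{R/k})$. Modulo
$\F^{p(s+1)}$, the finite limit $\Tot_s$ suffices.
\item[{\em (c)}] Crystallization identifies infinitesimal derived foliations with crystalline
derived foliations equipped with a descent datum (see Definition~\ref{def:foliation}).
\end{enumerate}
\end{corollary}

One would like to remove the two standing hypotheses: nonnegativity, which is already present
in~\cite{antieau}, and completeness. Our second theorem shows that neither can be removed unless
$k$ is rational. It also shows that the adjunction involves no choices. Let $\Sym$ denote the
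free $\bE_\infty$-algebra monad.

\begin{theorem}\label{thm:limits}
\leavevmode
\begin{enumerate}
\item[{\em (1)}] If $k$ is a commutative ring, then the anima of maps of monads
$\LSym^\rinf\to\LSym^\crys$ under $\Sym$ on $\widehat{\F^+\Mod}_k$ is contractible.
\item[{\em (2)}] For a derived commutative ring $k$, the following are equivalent:
\begin{enumerate}
\item[{\em (a)}] $\pi_0k$ is a $\bQ$-algebra;
\item[{\em (b)}] $\LSym^\rinf\to\LSym^\crys$ extends to a natural transformation on all of
$\widehat{\F\Mod}_k$;
\item[{\em (c)}] the uncompleted functor $\cz\colon\F^+\DAlg^\rinf_k\to\F^+\DAlg^\crys_k$ is
conservative;
\item[{\em (d)}] the completed functor $\cz$ is an equivalence.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proofs start from an explicit formula for $U$. Infinitesimal filtered rings are graded
derived algebras over the Rees ring $\bZ[t]$, and we show that crystalline ones are graded
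derived algebras over a ring $\bZ[u]$ with $u$ in degree $-2$. The functor $U$ is then an
integral transform with kernel $\bZ[t,w]$, where $u=tw$. A second kernel $\bZ[u]\langle v\rangle$,
where $t=uv$, gives a functor in the other direction. Both composite kernels are divided power
algebras, and this produces the factor $n!$. For descent we use that crystallization preserves
cotangent fibers.

\paragraph{Related work.}
To\"en and Vezzosi suggest in~\cite{tv} that an infinitesimal derived foliation is a derived
foliation with additional structure; Corollary~\ref{cor:main}(c) is a precise form of this.
The idea of shearing a graded derived ring by tensoring it weightwise with a fixed ring comes
from their red-shift construction~\cite[Sec.~5]{tv}, of which our kernel for $U$ is a filtered
version. Fu~\cite{fu} and Brantner--Magidson--Nuiten~\cite{bmn} relate infinitesimal foliations,
partition Lie algebroids, and formal moduli problems under finiteness hypotheses.
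Magidson~\cite{magidson} treats derived de Rham cohomology using divided power monads.
On a single graded piece of $\Inf_{R/k}$, Theorem~\ref{thm:main}(3) reduces to the classical
fact that the norm from symmetric to divided $n$th powers is invertible up to $n!$.

Our method for descent comes from Koszul duality. Positive weights are used to force convergence
by Francis--Gaitsgory~\cite{fg}, and the adic filtration is combined with the Barr--Beck theorem
by Brantner--Mathew~\cite{bm}; see also~\cite{heuts,antieau3}. Those results concern algebras
augmented over a fixed base, whereas here $\gr^0$ varies. The estimate in
Section~\ref{sec:tower} is modeled on the higher Blakers--Massey theorem of
Ching--Harper~\cite{ch}, with weight in place of connectivity.

\paragraph{Outline.}
Section~\ref{sec:rees} describes crystalline rings as Rees algebras. The kernels are built in
Section~\ref{sec:kernels} and compared with Antieau's construction in
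Section~\ref{sec:unique}. Section~\ref{sec:graded} treats graded rings. The three parts of
Theorem~\ref{thm:main} are proved in Sections~\ref{sec:descent},~\ref{sec:tower},
and~\ref{sec:isogeny}. Section~\ref{sec:counter} contains the counterexamples.

\paragraph{Notation.}
We follow~\cite{antieau}. In particular, tensor products are derived and degrees are homological.
The weight $\lambda$ part of a graded object is $M_\lambda$, and $N(\lambda)$ is $N$ placed in
weight $\lambda$. The shear $M[2*]$ has $M_n[2n]$ in weight $n$; shearing is symmetric
monoidal~\cite[Prop.~3.3.4]{raksit}. A filtration is nonnegative if $\gr^i=0$ for $i<0$. The
filtration $\ins^iN$ is $N$ in weights at most $i$ and zero above, and $M/\F^{n+1}$ is the
filtration $i\mapsto\F^iM/\F^{\max(i,n+1)}M$.

\section{Crystalline Rees algebras}\label{sec:rees}

For an abelian group $\Lambda$, a $\Lambda$-graded derived ring means a derived commutative ring
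in $\Lambda$-graded $\bZ$-modules with the neutral $t$-structure. We use the following standard
facts; see~\cite[Secs.~4.2--4.3]{raksit},~\cite[Sec.~3]{bm}, and~\cite[Sec.~5]{antieau}.
\begin{enumerate}
\item[(F1)] The forgetful functor to $\bE_\infty$-rings is conservative and preserves all limits
and colimits.
\item[(F2)] For a homomorphism $\phi\colon\Lambda\to\Lambda'$, the adjunction $\phi_!\dashv\phi^*$
on graded modules lifts to derived rings. In particular, two $\bZ$-graded derived rings have a
weightwise tensor product, given by $(A\odot H)_n=A_n\otimes H_n$.
\item[(F3)] The functor $\LSym^r_R$ preserves sifted colimits and finite totalizations, and it
agrees with $\Sym^r_R$ if $r!$ is invertible in $\pi_0R$. A finite filtration of $M$ induces a
natural finite filtration of $\LSym^r_RM$ with associated graded $\LSym^r_R(\gr\,M)$.
\item[(F4)] For $m\geq0$, the module $\LSym^r(\bZ[m])$ has Tor-amplitude at most $mr$. The ring
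$\pi_*\LSym(\bZ[2])$ is the divided power algebra on a class of degree $2$.
\end{enumerate}

\begin{definition}[Pure rings]
Let $d\colon\Lambda\to2\bZ$ be a homomorphism. A $\Lambda$-graded module or derived ring $M$ is
pure of slope $d$ if each $M_\lambda$ is concentrated in degree $d(\lambda)$, and $M_\lambda=0$
whenever $d(\lambda)>0$.
\end{definition}

The following lemma supplies the coherences for our kernels. Compare the argument
of~\cite[Lem.~7.14]{antieau}.

\begin{lemma}\label{lem:pure}
The functor $h(A)=\bigoplus_\lambda\pi_{d(\lambda)}A_\lambda$ is an equivalence from the
$\infty$-category of pure derived rings of slope $d$ to the category of ordinary
$\Lambda$-graded commutative rings supported on $\{d\leq0\}$.
\end{lemma}

\begin{proof}
Let $\Gs$ consist of the graded modules $M$ supported on $\{d\leq0\}$ with each $M_\lambda$
$d(\lambda)$-connective. The finite sums $X$ of the objects $\bZ[d(\lambda)](\lambda)$ with
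$d(\lambda)\leq0$ are compact projective generators of $\Gs$. We claim that $\LSym X$ lies in
$\Gs$ and that $h(\LSym X)$ is the polynomial ring on $h(X)$.

By the K\"unneth formula we may assume that $X=\bZ[-m](\lambda)$ with $m\geq0$ even. Let
$C^\bullet$ be the cosimplicial abelian group with normalization $\bZ[-m]$, and let $N$ be the
normalization of $(C^\bullet)^{\otimes r}$. By (F3), the complex of strict coinvariants
$N_{\Sigma_r}$ computes $\LSym^r(\bZ[-m])$. The complex $N$ vanishes above cohomological degree
$mr$. Its top cohomology is $\bZ$, with trivial $\Sigma_r$-action because $m$ is even. Top
cohomology is a cokernel, so it commutes with coinvariants. This proves the claim.

It follows that $\LSym$ preserves $\Gs$, and that the $\infty$-category of derived rings in
$\Gs$ is $\Ps_\Sigma$ of its full subcategory on the objects
$\LSym X$~\cite[Cor.~4.7.3.18]{ha}. By the claim, $h$ identifies the homotopy category of this
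subcategory with the category of finitely generated graded polynomial rings supported on
$\{d\leq0\}$. The pure rings are exactly the $0$-truncated objects, that is, the
product-preserving presheaves of sets on this homotopy category. These are the ordinary graded
rings in the statement.
\end{proof}

\begin{construction}[Rees rings]
Let $\bZ[t]$ and $\bZ[u]$ be the pure $\bZ$-graded derived rings which are polynomial on a
generator of weight $-1$, of degree $|t|=0$ and $|u|=-2$ respectively. The Rees construction
identifies $\F\DAlg^\rinf_\bZ$ with graded derived $\bZ[t]$-algebras. We have
$\bZ[u][-2*]\we\bZ[t]$ as $\bE_\infty$-rings, since both are static. Hence a graded derived
$\bZ[u]$-algebra $B$ has an underlying filtered $\bE_\infty$-ring, with $\F^nB=B_n[-2n]$. We write
$$\overline{A}=A\otimes_{\bZ[t]}\bZ=\gr^*A\qquad\text{and}\qquad
\overline{B}=B\otimes_{\bZ[u]}\bZ=\gr^*B[2*].$$
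\end{construction}

\begin{proposition}\label{prop:rees}
The $\infty$-category $\widehat{\F\DAlg}{}^\crys_\bZ$ is equivalent to that of graded derived
$\bZ[u]$-algebras with complete underlying filtration, compatibly with underlying filtered
$\bE_\infty$-rings.
\end{proposition}

\begin{proof}
After shearing, $\widehat{\F\DAlg}{}^\crys_\bZ$ is by definition the $\infty$-category of
comodules over $\bD_-^\vee[2*]$ in graded derived rings~\cite[Const.~7.15]{antieau}. The
bialgebra structure is obtained from the \v{C}ech conerve of $\bZ[t]\to\bZ$ by applying the
functor of~\cite[Variant~6.23]{antieau} and shearing. That functor preserves colimits and
underlying $\bE_\infty$-rings. By Lemma~\ref{lem:pure}, the result is therefore the \v{C}ech
conerve of $\bZ[u]\to\bZ$.

Thus $B\mapsto\overline{B}$ lifts to a colimit-preserving functor from graded derived
$\bZ[u]$-algebras to $\widehat{\F\DAlg}{}^\crys_\bZ$. It commutes with the free and the forgetful
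functors, and on modules it is the completion functor~\cite[Const.~7.10]{antieau}. Its right
adjoint, unit, and counit are consequently computed on underlying modules. So the right adjoint is
fully faithful, and its image consists of the complete algebras.
\end{proof}

\begin{remark}[Incomplete rings]
We let $\F\DAlg^\crys_\bZ$ be the $\infty$-category of all graded derived $\bZ[u]$-algebras. Its
monad $\bigoplus_r\LSym^r_{\bZ[u]}$ is the decompletion described in~\cite[Const.~7.15]{antieau},
where we understand the Kan extension from compact objects to be performed in each polynomial
degree separately. Among the statements in the introduction, only
Theorem~\ref{thm:limits}(2c) involves this convention. Algebras over $k$ are objects under
$\ins^0k$.
\end{remark}

\section{Kernels}\label{sec:kernels}

We construct functors in both directions between the two kinds of Rees algebra. In this section
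$X$, $Y$, and $Z$ each stand for $\bZ[t]$ or $\bZ[u]$, and $x,y$ are the generators of $X,Y$.

\begin{definition}[Kernels]
A kernel $Q\colon X\rightsquigarrow Y$ is a $\bZ^2$-graded derived ring with a map from $X$,
placed in weights $(*,0)$, and a map from $Y$, placed in weights $(0,*)$. It is pure if it is
pure of slope $(a,b)\mapsto-|x|a-|y|b$. Its transform is the functor
$$\Phi_Q(A)=(A\otimes_XQ)_{(0,*)}$$
from graded derived $X$-algebras to graded derived $Y$-algebras, where $A$ is placed in weights
$(*,0)$. The composite of $Q$ with $Q'\colon Y\rightsquigarrow Z$ is
$Q'\circ Q=(Q\otimes_YQ')_{(*,0,*)}$, where $Q$ is placed in weights $(*,*,0)$ and $Q'$ in weights
$(0,*,*)$.
\end{definition}

We have $\Phi_{Q'}\Phi_Q\we\Phi_{Q'\circ Q}$ naturally in both kernels, since each side sends $A$
to $(A\otimes_XQ\otimes_YQ')_{(0,0,*)}$. Triple composites are computed in the same way. By
Lemma~\ref{lem:pure}, pure kernels and the maps between them can be specified on homotopy rings.

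\begin{construction}[Four kernels]
Let $z$, $w$, and $v$ have weight $(-1,1)$ and degrees $0$, $-2$, and $2$. Let $\bZ[z]$,
$\bZ\langle z\rangle$, and $\bZ[w]$ be the pure derived rings with these homotopy rings, and put
$\bZ\langle v\rangle=\LSym(\bZ[2](-1,1))$. Define kernels by the following table.
$$\begin{array}{lll}
E_X=X\otimes\bZ[z] & X\rightsquigarrow X & x\mapsto xz\\
D_X=X\otimes\bZ\langle z\rangle & X\rightsquigarrow X & x\mapsto xz\\
K=\bZ[t]\otimes\bZ[w] & \bZ[u]\rightsquigarrow\bZ[t]\quad & u\mapsto tw\\
K'=\bZ[u]\otimes\bZ\langle v\rangle\quad & \bZ[t]\rightsquigarrow\bZ[u] & t\mapsto uv
\end{array}$$
The target ring maps in as the first tensor factor, and the last column gives the map from the
source ring. In the first three rows this defines a map by purity. In the last row it does so
because $\bZ[t]$ is free. There is an evident map of kernels $E_X\to D_X$.
\end{construction}

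\begin{lemma}\label{lem:compose}
There are equivalences $K\circ K'\we D_{\bZ[t]}$, $K'\circ K\we D_{\bZ[u]}$, and
$E_{\bZ[t]}\circ K\we K\we K\circ E_{\bZ[u]}$. The anima of maps of kernels $K\to K$ and
$K\to K\circ K'\circ K$ are contractible.
\end{lemma}

\begin{proof}
Each of our kernels has the form $Y\otimes H$, with $H_j$ in weight $(-j,j)$ and $x\mapsto ye$
for some $e\in\pi_*H_1$. We have $(Y\otimes H)\otimes_Y(Z\otimes H')=Z\otimes H\otimes H'$, in
which $H_j\otimes H'_{j'}$ has middle weight $j-j'$. So the composite is $Z\otimes(H\odot H')$,
with distinguished element $e\otimes e'$. All the composites in the statement are therefore
pure, and the equivalences can be read off from homotopy rings.

Both $K$ and $K\circ K'\circ K$ have homotopy on which $t$ is injective and in which $u$ is a
multiple of $t$. A map of kernels from $K$ to either one must send $w$ to $u/t$, and this
prescription defines a map.
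\end{proof}

\begin{construction}[The identity kernel]\label{const:identity}
Let $\sigma\colon\bZ^2\to\bZ$ be the sum. Setting $z=1$ defines a map of pure rings
$\sigma_!E_X\to X$ under both copies of $X$. It induces $\sigma_!(A\otimes_XE_X)\to A$, and hence
by adjunction a natural map $\epsilon\colon\Phi_{E_X}(A)\to A$. As a module over the source copy of
$X$, the part $(E_X)_{(*,b)}$ is free on $z^b$ for $b\geq0$ and on $x^{-b}$ for $b\leq0$. Thus
$\epsilon$ is an equivalence in weights $b\geq0$, and it is $x^{-b}\colon A_0\to A_b$ in weights
$b\leq0$. In particular, $\epsilon$ is an equivalence when $A$ is nonnegative.
\end{construction}

Put $U=\Phi_K$ and $V=\Phi_{K'}$. We will see in Remark~\ref{rem:identify} that this $U$ is the
functor of the introduction. On nonnegative rings, define
$$\alpha\colon\id\xleftarrow{\ \we\ }\Phi_{E_{\bZ[t]}}\to\Phi_{D_{\bZ[t]}}\we UV
\qquad\text{and}\qquad
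\beta\colon\id\xleftarrow{\ \we\ }\Phi_{E_{\bZ[u]}}\to\Phi_{D_{\bZ[u]}}\we VU.$$

\begin{proposition}\label{prop:UV}
The functors $U$ and $V$ take nonnegative values. On nonnegative rings, $U$ preserves the
underlying filtered $\bE_\infty$-ring and the derived ring $\F^0$. Moreover, $\alpha U\we U\beta$
as maps $U\to UVU$.
\end{proposition}

\begin{proof}
For a kernel $Y\otimes H$, the reduction of its transform modulo $y$ is $(A\otimes_XH)_{(0,*)}$.
This vanishes in negative weights, which proves the first claim.

Shearing down in the first weight is a symmetric monoidal autoequivalence of bigraded modules
which fixes the weights $(0,*)$. It carries a $\bZ[u]$-algebra $B$ to the Rees algebra of its
underlying filtered $\bE_\infty$-ring, and it carries $K$ to the static kernel $E_{\bZ[t]}$. The
claim on $\bE_\infty$-rings now follows from Construction~\ref{const:identity}. We have
$(UB)_0\we B_0$ as derived rings because $K_{(*,0)}=\bZ[u]$.

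The maps $\epsilon U$ and $U\epsilon$ are obtained by setting $z=1$ in the factor $E$ of
$B\otimes K\otimes E$ and of $B\otimes E\otimes K$. They are therefore induced by maps of kernels
$E_{\bZ[t]}\circ K\to K$ and $K\circ E_{\bZ[u]}\to K$, which are equivalences by
Lemma~\ref{lem:compose}. Hence $\alpha U$ and $U\beta$ are both induced by maps of kernels
$K\to K\circ K'\circ K$. These agree by the same lemma.
\end{proof}

\section{Uniqueness}\label{sec:unique}

Let $k$ be a commutative ring and let $\Cs=\F^+\Mod_k$. Let $\Cs^0\subseteq\Cs$ consist of the
finite sums of the objects $\ins^ik$ with $i\geq0$. Let $\Cs^b$ consist of the bounded complexes
of such objects, and let $\Cs^-\subseteq\Cs^b$ consist of the complexes in nonpositive degrees.
Then $\Cs=\mathrm{Ind}(\Cs^b)$. Let $T\colon\Cs\to\Cs$ be the completed free crystalline algebra
functor. The next lemma is an instance of the right-left extension of~\cite[Sec.~3]{bm}.

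\begin{lemma}\label{lem:restrict}
The functor $T$ takes $\Cs^0$ to coconnective objects for the neutral $t$-structure. If
$G\colon\Cs\to\Cs$ preserves sifted colimits, then $\Map(G,T)\we\Map(G|_{\Cs^0},T|_{\Cs^0})$.
\end{lemma}

\begin{proof}
We have $\gr^iT(X)\we\bigoplus_r\LSym^r_k(\gr^*X[2*])_i[-2i]$. For $X\in\Cs^0$ each summand is
coconnective by (F4), and hence so is the complete filtration $T(X)$.

For $X\in\Cs^-$, the Dold--Kan correspondence writes $X$ as a finite totalization $\Tot X^\bullet$
with terms in $\Cs^0$. Each summand above preserves this totalization by (F3), and totalizations
of coconnective objects commute with direct sums. So $T(X)\we\Tot T(X^\bullet)$. We also have
$\Map(X,Z)\we|\Map(X^\bullet,Z)|$ for $Z\in\Cs^0$, since the mapping spectra involved are
connective. Thus $T|_{\Cs^-}$ is right Kan extended from $\Cs^0$.

It remains to see that $G$ is left Kan extended from $\Cs^-$, and it suffices to check this at
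$X\in\Cs^b$. Let $X\to X'$ be the stupid truncation to nonnegative degrees, and write
$X'=|X'_\bullet|$ with terms in $\Cs^0$. The objects $X_n=X\times_{X'}X'_n$ lie in $\Cs^-$, and
$X\we|X_\bullet|$. For $Y\in\Cs^-$ we have $\Map(Y,X')\we|\Map(Y,X'_\bullet)|$, again by
connectivity. Colimits of anima are universal, so $\Map(Y,X)\we|\Map(Y,X_\bullet)|$. The value of
the left Kan extension at $X$ is therefore $|G(X_\bullet)|\we G(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(1)]
For $m\geq0$ and $X\in\Cs^0$, the map of uncompleted iterates
$\Sym^{\circ m}X\to(\LSym^\rinf)^{\circ m}X$ is a map of connective objects which is an
isomorphism on $\pi_0$. By Lemma~\ref{lem:restrict},
$$\Map((\LSym^\rinf)^{\circ m},T)\we\Map(\Sym^{\circ m},T).$$
Since $T$ factors through completion and takes complete values, the same holds for the
corresponding endofunctors of $\widehat{\F^+\Mod}_k$. For a monad $G$, the anima of monad maps
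$G\to T$ is a limit of products of the anima $\Map(G^{\circ m},T)$, naturally in $G$. So
restriction along $\Sym\to\LSym^\rinf$ is an equivalence on anima of monad maps to $T$, and its
fibers are contractible.
\end{proof}

\begin{remark}[Comparison to Antieau]\label{rem:identify}
By Proposition~\ref{prop:UV}, the functor $\Phi_K$ defines a map of monads under $\Sym$, and so
does the construction of~\cite[Thm.~11.2]{antieau}. Hence the two agree. The proof above applies
equally to the uncompleted $T$, since then $\F^iT$ is itself a sum of polynomial functors which
are coconnective on $\Cs^0$. As $U$ preserves completeness, the completed crystallization is the
completion of the uncompleted one.

Since $\F^0U\we\F^0$, passing to left adjoints gives $\cz(\ins^0k)\we\ins^0k$ for every derived
commutative ring $k$, and the unit is an equivalence on $\ins^0k$. It follows that
crystallization over $k$ is computed by crystallization over $\bZ$. We use this freely below.
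\end{remark}

\section{Graded crystallization and cotangent fibers}\label{sec:graded}

Let $\Gr^+\DAlg$ be the $\infty$-category of nonnegatively graded derived rings. We also write $U$
for its endofunctor $B\mapsto B\odot\bZ[w]$, where $w$ now has weight $1$. As in
Proposition~\ref{prop:UV}, this is the shear $[-2*]$ on underlying $\bE_\infty$-rings. It
therefore preserves limits and colimits. We again write $\cz$ for its left adjoint and put
$\Theta=U\cz$.

\begin{lemma}\label{lem:graded}
\leavevmode
\begin{enumerate}
\item[{\em (a)}] For nonnegative filtered rings, $\overline{UB}\we U\overline{B}$ and
$\overline{\cz A}\we\cz\overline{A}$, compatibly with the units.
\item[{\em (b)}] The graded functor $\Theta$ preserves colimits. The unit $A\to\Theta A$ is an
equivalence in weight $0$, and it is an equivalence if $A$ is concentrated in weight $0$.
\item[{\em (c)}] For a derived ring $R$ and a nonnegatively graded $R$-module $N$, we have
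$\cz\LSym_R(N)\we\LSym_R(N[2*])$. The unit is a map of $\bE_\infty$-$R$-algebras under $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $K\otimes_{\bZ[t]}\bZ=\bZ[w]$, and the map $\bZ[u]\to\bZ[w]$ factors through $\bZ$ by
Lemma~\ref{lem:pure}. This gives $\overline{UB}\we U\overline{B}$. Its mate
$\cz\overline{A}\to\overline{\cz A}$ is a map of colimit-preserving functors. If $A$ is free on a
filtered module $M$, then both sides are free on $\gr^*M[2*]$ and the mate respects the
generators. Free algebras generate under colimits, so (a) follows.

The functor $U$ preserves colimits. It commutes with $B\mapsto B_0$ and with the inclusion of
derived rings in weight $0$, and these two functors are adjoint to each other on both sides. This
gives (b). Part (c) holds because $U$ covers the shear on underlying $R$-modules and
$\bE_\infty$-$R$-algebras.
\end{proof}

\begin{construction}[Cotangent fibers]
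Let $\Ps$ be the $\infty$-category of pairs $(R,N)$, where $R$ is a derived ring and $N$ is a
graded $R$-module concentrated in positive weights. Equivalently, $\Ps$ consists of the bigraded
derived rings supported in weights $(0,0)$ and $(j,1)$ with $j\geq1$;
see~\cite[Sec.~4.4]{raksit}. Forgetting the second weight gives the trivial square-zero extension
$\triv(R,N)=R\oplus N$. Let $\cot\colon\Gr^+\DAlg\to\Ps$ be its left adjoint. The ring underlying
$\cot A$ is $A_0$, and we regard it as the weight $0$ part of $\cot A$.
\end{construction}

\begin{lemma}\label{lem:cot}
There is a natural equivalence $\cot(\cz A)\we(\cot A)[2*]$.
\end{lemma}

\begin{proof}
The functor $-\odot\bZ[w]$ makes sense in the presence of a second weight, and it commutes with
forgetting that weight. On $\Ps$ it is the autoequivalence $(R,N)\mapsto(R,N[-2*])$. So
$U\circ\triv\we\triv\circ[-2*]$. Now pass to left adjoints.
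\end{proof}

We need the adic filtration of~\cite{bm} in a form which is functorial as $A_0$ varies.

\begin{lemma}[Adic filtration]\label{lem:adic}
Let $A\in\Gr^+\DAlg$ and $\cot A=(R,N)$. Then $A$ has a natural filtration, finite in each weight,
with graded pieces $\LSym^r_R(N)$ for $r\geq0$. Consequently, for $1\leq m\leq\infty$, a map $f$ is
an equivalence in weights $<m$ if and only if $\cot f$ is.
\end{lemma}

\begin{proof}
Consider the functor $C\mapsto(\F^0C\to\gr^0C)$ from nonnegative infinitesimal filtered derived
rings in $\Gr^+\Mod_\bZ$ to arrows in $\Gr^+\DAlg$. Let $\ad(A)$ be the value of its left adjoint
on $A\to A_0$. If we filter $R\oplus N$ by $\F^1=N$ and $\F^2=0$, then the unit $A\to R\oplus N$
induces a map $\ad(A)\to R\oplus N$. We claim that the natural maps
$$A\to\F^0\ad(A),\qquad(\gr^0\ad(A),\gr^1\ad(A))\to(R,N),\qquad
\LSym^r_{\gr^0\ad(A)}(\gr^1\ad(A))\to\gr^r\ad(A)$$
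are equivalences, and that $\F^r\ad(A)$ vanishes in weights $<r$. These assertions are stable
under sifted colimits, so we may assume that $A=\LSym(M)$. In that case
$\ad(A)=\LSym(\ins^0M_0\oplus\ins^1M_{>0})$, $R=\LSym(M_0)$, and $N=R\otimes M_{>0}$, and the
assertions are clear.

For $r\geq2$, the weight $n$ part of $\LSym^r_R(N)$ depends only on $R$ and the weights $<n$ of
$N$. The last statement follows by induction on the weight.
\end{proof}

\section{Descent}\label{sec:descent}

We verify the hypotheses of the Barr--Beck theorem by passing to cotangent fibers.

\begin{lemma}\label{lem:split}
Let $A^\bullet$ be a cosimplicial object of $\Gr^+\DAlg$ with limit $A$. If $\cot A^\bullet$ is
split, then $\cot A\we\Tot\cot A^\bullet$.
\end{lemma}

\begin{proof}
Write $\cot A=(R,N)$ and $\cot A^\bullet=(R^\bullet,N^\bullet)$. As $R=A_0=\Tot R^\bullet$, the
limit of $\cot A^\bullet$ has the form $(R,N')$. Suppose that $N\to N'$ is an equivalence in
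weights $<n$. For $r\neq1$ we have
$$\LSym^r_R(N)_n\we\LSym^r_R(N')_n\we\Tot\LSym^r_{R^\bullet}(N^\bullet)_n.$$
The first equivalence holds by the inductive hypothesis, and the second holds because every
functor preserves split limits. Thus the equivalence $A_n\we\Tot A^\bullet_n$ induces an
equivalence on each graded piece of the finite filtration of Lemma~\ref{lem:adic}, except possibly
the one with $r=1$. It must then do so on that piece as well, and so $N_n\we N'_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By the dual of~\cite[Thm.~4.7.3.5]{ha}, we must show that $\cz$ is conservative and preserves
limits of $\cz$-split cosimplicial objects. On complete $k$-algebras of either kind, the
reduction functor to $\Gr^+\DAlg$ is conservative and preserves limits. By
Lemma~\ref{lem:graded}(a), it is enough to treat the graded functor $\cz$.

Conservativity follows from Lemmas~\ref{lem:cot} and~\ref{lem:adic}. Suppose that
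$\cz A^\bullet$ is split, and put $A=\Tot A^\bullet$. Then $\cot A^\bullet$ is split by
Lemma~\ref{lem:cot}. Using Lemma~\ref{lem:split}, and then the splitting of $\cz A^\bullet$, we get
$$\cot(\cz A)\we\Tot\cot(\cz A^\bullet)\we\cot(\Tot\cz A^\bullet).$$
Since $\cot$ is conservative, $\cz A\we\Tot\cz A^\bullet$.
\end{proof}

\begin{definition}[Derived foliations]\label{def:foliation}
A complete nonnegative filtered ring $C$, infinitesimal or crystalline, is a derived foliation if
$\LSym_{\overline{C}_0}(\overline{C}_1(1))\to\overline{C}$ is an equivalence. This is the
algebraic form of the notion studied in~\cite{tv,fu}, with no finiteness condition on $\gr^1C$.
\end{definition}

\begin{proof}[Proof of Corollary~\ref{cor:main}(a) and (c)]
Suppose that $\cz A\we\FH\dRhat_{R/k}$. Then $\gr^0A\we R$ by Lemma~\ref{lem:graded}, which gives
a map $f\colon\FH\Infhat_{R/k}\to A$. The map $\cz f$ is an endomorphism of $\FH\dRhat_{R/k}$ which
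is an equivalence on $\gr^0$. By the universal property of de Rham cohomology it is an
equivalence, and hence so is $f$. The converse is~\cite[Thm.~1.1]{antieau}.

By Lemma~\ref{lem:adic}, $C$ is a foliation if and only if the module in $\cot\overline{C}$ is
concentrated in weight $1$. By Lemma~\ref{lem:cot}, $A$ is therefore a foliation if and only if
$\cz A$ is. The equivalence of Theorem~\ref{thm:main}(1) thus restricts to the one claimed in (c).
It does not change $\gr^0$ or $\gr^1$, so it respects any finiteness condition on these.
\end{proof}

\section{The descent tower}\label{sec:tower}

If $p=\infty$, then both monads agree with $\Sym$ by (F3), so $\Theta\we\id$. We therefore assume
that $p<\infty$. Fix a derived commutative $k$-algebra $R$, so that $(p-1)!$ is invertible in
$\pi_0R$. We work with the connected $R$-algebras, meaning the graded derived $R$-algebras $A$ in
nonnegative weights with $A_0=R$. These are closed under colimits, and $\Theta$ is a
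colimit-preserving endofunctor of them by Lemma~\ref{lem:graded}(b).

\begin{lemma}\label{lem:gain}
Let $f\colon A\to A'$ be a map of connected $R$-algebras which is an equivalence in weights $<m$,
where $m\geq1$. Then the induced map
$$f^\natural\colon\Theta A\otimes_AA'\to\Theta A'$$
is an equivalence in weights $<pm$.
\end{lemma}

\begin{proof}
Since $\Theta$ preserves colimits, the maps $f$ for which $f^\natural$ is an equivalence in weights
$<pm$ are closed under pushouts, composites, and sequential composites. They include the
augmentation $\LSym_R(N(j))\to R$ for every $R$-module $N$ and $j\geq m$. Indeed, by
Lemma~\ref{lem:graded}(c) and (F3), both $\LSym_R(N(j))$ and $\Theta\LSym_R(N(j))$ agree with
$\Sym_R(N(j))$ in weights $<pj$, compatibly with the unit.

Every $f$ as in the statement is a sequential composite of pushouts of such augmentations. For if
$f$ is an equivalence in weights $<j$ and $N$ is the fiber of $A_j\to A'_j$, then the induced map
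$A\otimes_{\LSym_R(N(j))}R\to A'$ is an equivalence in weights $\leq j$, and we may iterate.
\end{proof}

\begin{construction}[Cubes]
Let $[s]=\{0,\ldots,s\}$, and let $M$ be a cube of graded $R$-modules indexed by the subsets of
$[s]$. For $S\subseteq[s]$, let $\tcof_SM$ be the total cofiber of the face indexed by the subsets
of $S$. Let $h_SN$ be the cube with value $N$ on the subsets containing $S$ and value zero
elsewhere. Left Kan extension from the subsets of size at most $j$ gives a finite filtration of
$M$, with graded pieces $\bigoplus_{|S|=j}h_S(\tcof_SM)$. We have
$$h_SN\otimes h_{S'}N'\we h_{S\cup S'}(N\otimes N')\qquad\text{and}\qquad
\LSym^r(h_SN)\we h_S\LSym^r(N)\quad(r\geq1).$$
The total cofiber of $h_SN$ is $N$ if $S=[s]$, and it is zero otherwise.

For a connected $R$-algebra $A$, let $\Xs_A$ be the cube $S\mapsto\Theta^{|S|}A$ obtained by
iterating $\eta$. By~\cite[Lem.~1.2.4.17]{ha}, the cofiber of $A\to\Tot_s\Theta^{\bullet+1}A$ is a
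shift of $\tcof_{[s]}\Xs_A$.
\end{construction}

\begin{proposition}\label{prop:cube}
The module $\tcof_{[s]}\Xs_A$ is concentrated in weights $\geq p(s+1)$.
\end{proposition}

\begin{proof}
Let $\lambda_j$ be the map to $\Theta^jA$ from the colimit, taken in $R$-algebras, of the other
vertices of the $j$-dimensional cube. Then $\lambda_0$ is $R\to A$. As $\Theta$ preserves
colimits, $\lambda_{j+1}=\lambda_j^\natural$. By Lemma~\ref{lem:gain}, $\lambda_j$ is an
equivalence in weights $<p^j$.

Write $\cot\Xs_A=(R,M)$ and $N_S=\tcof_SM$. As a functor from connected $R$-algebras to graded
$R$-modules, $\cot$ preserves colimits. So $N_S$ is the cofiber of $\cot\lambda_{|S|}$. By
Lemma~\ref{lem:adic}, it is concentrated in weights $\geq p^{|S|}\geq p|S|$.

Now filter $\Xs_A$ by the adic filtration, and filter each piece $\LSym^r_R(M)$ using (F3) and the
filtration of $M$ above. In each weight this writes $\Xs_A$ as a finite iterated extension of
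cubes
$$h_J\Big(\bigotimes_S\LSym^{r_S}_R(N_S)\Big),\qquad J=\bigcup_{r_S>0}S.$$
Such a cube has zero total cofiber unless $J=[s]$. If $J=[s]$, then it is concentrated in weights
at least $\sum_{r_S>0}p|S|\geq p(s+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and Corollary~\ref{cor:main}(b)]
The bound follows from Proposition~\ref{prop:cube}, applied to $\overline{A}$ with $R=\gr^0A$, and
from Lemma~\ref{lem:graded}(a). Completeness then gives $A\we\Tot\Theta^{\bullet+1}A$, which proves
the corollary.

For sharpness, take $R=k[x_0,\ldots,x_s]$ and $A=\FH\Infhat_{R/k}$. By~\cite[Sec.~9]{antieau},
$\overline{A}$ is free over $R$ on $\LL_{R/k}[-1](1)$. So
$\overline{A}=C^{\otimes_R(s+1)}$ with $C=\LSym_R(R[-1](1))$.

For an $R$-module $N$, let $\Psi(N)$ be the weight $p$ part of the cofiber of the unit on
$\LSym_R(N(1))$. The unit is an equivalence in weights $<p$, and $\Theta$ preserves tensor
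products, so $\Psi$ preserves finite sums. It also preserves sifted colimits, and so it is exact.
By (F4) and Lemma~\ref{lem:graded}(c), $\Psi(R)\we R/p!\we R/p$. Hence
$P=\Psi(R[-1])$ is $(R/p)[-1]$.

We have $\Xs_{\overline{A}}=\Xs_C^{\otimes(s+1)}$. Its weight $p(s+1)$ part has
$\Ys^{\otimes(s+1)}$ as a summand, where $\Ys$ is the weight $p$ part of $\Xs_C$. By
Proposition~\ref{prop:cube}, $\tcof_S\Ys=0$ for $|S|\geq2$. So there is a cofiber sequence
$$h_\emptyset\Ys(\emptyset)\to\Ys\to\bigoplus_{i\in[s]}h_{\{i\}}P.$$
In the induced filtration of $\Ys^{\otimes(s+1)}$, only the tensor power of the last term has
nonzero total cofiber. That total cofiber is the sum of $(s+1)!$ copies of $P^{\otimes(s+1)}$.
This is a sum of shifts of $R/p$, which is nonzero because $p$ is not invertible in $\pi_0k$.
\end{proof}

\begin{example}
Take $k=\bZ_{(p)}$ and $R=\bF_p$. Then $\FH\Infhat_{R/k}$ is $\bZ_p$ with its $p$-adic filtration,
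and its crystallization is the completed divided power envelope of
$(p)$~\cite[Sec.~11]{antieau}. The first $s+1$ iterated crystallizations recover
$\bZ/p^{p(s+1)}$ by a finite limit.
\end{example}

\section{The isogeny}\label{sec:isogeny}

The inverse to $\eta$ comes from the second kernel $K'$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Completion does not change quotients by $\F^{n+1}$, so we may use the uncompleted adjunction. Put
$B=\cz A$, and consider the naturality square of $\alpha$:
$$\xymatrix{
A\ar[r]^{\alpha_A}\ar[d]_\eta&UVA\ar[d]^{UV\eta}\\
UB\ar[r]_-{\alpha_{UB}}\ar@{-->}[ur]^{\rho}&UVUB.
}$$
By Proposition~\ref{prop:UV}, the bottom arrow is $U\beta_B$. The square thus lifts the cospan
$B\to VUB\leftarrow VA$ to the $\infty$-category of pairs $(B',A\to UB')$, in which $(B,\eta)$ is
initial. There is consequently a contractible anima of maps $B\to VA$ in this $\infty$-category
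over $VUB$. Applying $U$ gives a natural map of $A$-algebras $\rho\colon\Theta A\to UVA$, together
with a homotopy $UV\eta\circ\rho\we\alpha_{\Theta A}$ of maps of $A$-algebras.

Write $E=\bZ[t][z]$ and $D=\bZ[t]\langle z\rangle$ for the static kernels $E_{\bZ[t]}$ and
$D_{\bZ[t]}$. The formula defining $\Phi$ also applies to bigraded $E$-modules, and it produces
modules over $\Phi_E(A)\we A$. In second weight $b$, the ideal $z^{n+1}E$ is free over the source
copy of $\bZ[t]$ on a generator of first weight $-\max(b,n+1)$. It follows that
$\Phi_{E/z^{n+1}}(A)\we A/\F^{n+1}$. Consider the $E$-linear map
$$D\to E/z^{n+1},\qquad
\frac{z^j}{j!}\mapsto\begin{cases}\dfrac{n!}{j!}\,z^j&\text{if $j\leq n$,}\\[1ex]
0&\text{if $j>n$.}\end{cases}$$
Its restriction to $E$ is $n!$ times the projection. It induces a natural $A$-linear map
$\nu_A\colon UVA\to A/\F^{n+1}$ with $\nu_A\alpha_A\we n!\,q$, where $q$ denotes the projection to
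the quotient by $\F^{n+1}$. We now compute
$$(\nu_A\rho)\circ\eta\we\nu_A\alpha_A\we n!\,q\qquad\text{and}\qquad
\eta\circ(\nu_A\rho)\we\nu_{\Theta A}\circ UV\eta\circ\rho
\we\nu_{\Theta A}\alpha_{\Theta A}\we n!\,q.$$
The functor $M\mapsto M/\F^{n+1}$ is a localization of the $\infty$-category of nonnegative
filtered $A$-modules. So $\nu_A\rho$ factors uniquely through a map $\psi_n$ as in the theorem,
and the two homotopies descend.

For optimality, take $R=\LSym_k(k[1])$ and $A=\FH\Infhat_{R/k}$, so that
$\overline{A}=\LSym_R(R(1))$. By (F4) and Lemma~\ref{lem:graded}, the map $\gr^n\eta$ is
multiplication by $n!$ on $R$. If $\eta\psi\we c$ for some filtered map $\psi$, then
$c\in n!\,\pi_0R$. Applying the augmentation $R\to k$ gives $c\in n!\,\pi_0k$.
\end{proof}

\begin{corollary}
Let $M$ be a nonnegative filtered module over $\FH\Inf_{R/k}$. Then the map
$$M/\F^{n+1}\longrightarrow\big(M\otimes_{\FH\Inf_{R/k}}\FH\dR_{R/k}\big)/\F^{n+1}$$
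has a natural two-sided inverse up to $n!$. For any scheme or prestack $X$ over $k$, the map
$\mathrm{R}\Gamma(X,\Inf/\F^{n+1})\to\mathrm{R}\Gamma(X,\dR/\F^{n+1})$ has kernel and cokernel
killed by $n!$ on every homotopy group.
\end{corollary}

\begin{proof}
For the first claim, tensor $\psi_n$ with $M$. This suffices because $(M\otimes N)/\F^{n+1}$
depends only on $N/\F^{n+1}$ when $M$ is nonnegative. For the second, take the limit of $\psi_n$
and of the two homotopies over the affine schemes mapping to $X$.
\end{proof}

\section{Negative weights and incomplete filtrations}\label{sec:counter}

We finish by showing that nonnegativity and completeness are both needed.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(2)]
If (a) holds, then both monads agree with $\Sym$ on all filtered modules by (F3), and (b), (c), and
(d) follow. That (d) implies (a) is the case $s=0$ of Theorem~\ref{thm:main}(2).

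Assume (b), and consider the canonical map $M=\ins^{-1}k[2]\to M'=\ins^0k[2]$. The uncompleted
free algebras on $M$ and $M'$ vanish in positive weights, so they are already complete. Naturality
gives a commutative square of underlying objects
$$\xymatrix{
\F^{-\infty}\LSym^\rinf(M)\ar[r]\ar[d]_\we&\F^{-\infty}\LSym^\crys(M)\ar[d]\\
\F^{-\infty}\LSym^\rinf(M')\ar[r]^\we&\F^{-\infty}\LSym^\crys(M').
}$$
The left arrow is the identity of $\LSym_k(k[2])$, and the bottom arrow is an equivalence by
Remark~\ref{rem:identify}. So the right arrow is surjective on homotopy groups. After shearing,
the generator of $M$ lies in degree $0$, while that of $M'$ lies in degree $2$. On homotopy rings
the right arrow is therefore the map $(\pi_*k)[x]\to(\pi_*k)\langle x\rangle$ sending $x$ to $x$.
Its surjectivity makes every $r!$ invertible in $\pi_0k$, which is (a).

Finally, suppose that a prime $p$ is not invertible in $\pi_0k$. Let $A$ be the constant
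filtration on $k\otimes_\bZ\bF_p$. It is a nonzero object of $\F^+\DAlg^\rinf_k$. Let $B=\cz A$,
viewed as a graded derived $\bZ[u]$-algebra. The unit $A\to UB$ shows that $p=0$ in $\pi_0B_0$,
and that $1=u\xi$ for some $\xi\in\pi_0\F^1B=\pi_2B_1$. By (F4), $\xi^p$ is divisible by $p!$.
Hence $1=u^p\xi^p=0$, and $B=0$. Thus $\cz$ inverts the map $A\to0$, and (c) fails.
\end{proof}

\small
\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{antieau}
Benjamin Antieau, \emph{Filtrations and cohomology I: crystallization}, arXiv:2511.01567 (2025).

\bibitem{antieau3}
Benjamin Antieau, \emph{Filtrations and cohomology III: cohomology of $E_\infty$ rings},
arXiv:2512.15509 (2025).

\bibitem{bmn}
Lukas Brantner, Kirill Magidson, and Joost Nuiten, \emph{Formal integration of derived
foliations}, arXiv:2502.05257 (2025).

\bibitem{bm}
Lukas Brantner and Akhil Mathew, \emph{Deformation theory and partition Lie algebras},
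arXiv:1904.07352 (2019).

\bibitem{ch}
Michael Ching and John E. Harper, \emph{Higher homotopy excision and Blakers--Massey theorems for
structured ring spectra}, arXiv:1402.4775 (2014).

\bibitem{fg}
John Francis and Dennis Gaitsgory, \emph{Chiral Koszul duality}, Selecta Math. (N.S.)
\textbf{18} (2012), 27--87.

\bibitem{fu}
Jiaqi Fu, \emph{A duality between Lie algebroids and infinitesimal foliations},
arXiv:2410.04950 (2024).

\bibitem{heuts}
Gijs Heuts, \emph{Koszul duality and a conjecture of Francis--Gaitsgory}, arXiv:2408.06173 (2024).

\bibitem{ha}
Jacob Lurie, \emph{Higher algebra}, version of 18 September 2017.

\bibitem{magidson}
Kirill Magidson, \emph{Divided powers and derived de Rham cohomology}, arXiv:2405.05153 (2024).

\bibitem{raksit}
Arpon Raksit, \emph{Hochschild homology and the derived de Rham complex revisited},
arXiv:2007.02576 (2020).

\bibitem{tv}
Bertrand To\"en and Gabriele Vezzosi, \emph{Infinitesimal derived foliations},
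arXiv:2305.13010 (2023).

\end{thebibliography}

\end{document}
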